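\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}

\title{Counting Quartic Polynomials with Abelian Galois Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove asymptotic formulas for the number of irreducible quartic polynomials with integer coefficients in $[-H,H]$ whose Galois group is abelian. The count grows like $H^2(\log H)^3$ for the Klein four group and like $H^2\log H$ for the cyclic group, and we give both leading constants explicitly.
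\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Almost every integer polynomial of degree $n$ has Galois group $S_n$. The problem of determining how often the other groups occur goes back to van der Waerden \cite{vdW}. Write $\|f\|$ for the largest absolute value of a coefficient of $f$, and for a transitive subgroup $G\subseteq S_4$ set
\[
N_G(H)=\#\{f\in\Z[x]:\deg f=4,\ f\text{ irreducible over }\Q,\ {\rm Gal}(f)\cong G,\ \|f\|\le H\}.
\]
The polynomials are not required to be monic. Anderson, Chow, Dietmann, Hokken, and Koymans \cite{ACDHK} recently proved an asymptotic formula for $N_{D_4}(H)$, the first for a transitive group other than a symmetric group. The goal of this paper is to solve the problem for the two abelian groups $V_4$ and $C_4$. To our knowledge, neither order of magnitude was previously known.

\subsection{Asymptotic Formulas for Abelian Quartics}

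Define the convergent Lebesgue integrals
\[
\omega_+=\int_{\R^4}\Big\|\prod_{j=1}^4(x-\alpha_j)\Big\|^{-2}d\alpha,\qquad
\omega_-=4\int_{\C^2}\Big\|\prod_{j=1}^2(x-\alpha_j)(x-\overline{\alpha}_j)\Big\|^{-2}d\alpha .
\]
Let $d>1$ run over the fundamental discriminants with no prime factor congruent to $3$ modulo $4$, and set
\[
\mathfrak S=\sum_d\frac{1}{d^{3/2}}\prod_p\Big(1-\frac1p\Big)^2\mu_p(d),\quad
\mu_p(d)=\begin{cases}
1+\frac3p+\frac6{p^2}+\frac3{p^3}+\frac1{p^4}&(\frac dp)=1,\\[2pt]
1+\frac1p+\frac1{p^3}+\frac1{p^4}&(\frac dp)=-1,\\[2pt]
2+\frac2p&p\mid d,
\end{cases}
\]
where the product is taken in increasing order of $p$.

\begin{theorem}\label{thm:main}
As $H\to\infty$,
\begin{align*}
N_{V_4}(H)&\sim\frac{5}{2\pi^6}(\omega_++3\omega_-)\,H^2(\log H)^3,\\
N_{C_4}(H)&\sim\frac{\pi^2}{96}(\omega_++\omega_-)\,\mathfrak S\,H^2\log H.
\end{align*}
\end{theorem}

In both cases the power of $\log H$ is the number $r(G)$ of involutions in $G$. We prove only the leading term, and make no claim about lower order terms.

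\subsection{The Discriminant of the Splitting Field}

We sort the polynomials by the size of their splitting field. A \textbf{$G$-form} is an integral binary quartic form $F$ which is irreducible over $\Q$ with Galois group $G$. For $G\in\{V_4,C_4\}$ its splitting field $K$ is quartic, and we write $\Delta_K=|\disc K|^{1/2}$. Let $P_G(H)$ be the number of primitive $G$-forms with $\|F\|\le H$, and let $P_G(H;Y)$ be the number of these with $\Delta_K>Y$. Set
\begin{align*}
c_{V_4}&=\frac{5(\omega_++3\omega_-)}{2592\,\zeta(2)^4},&Y_{V_4}&=\frac{H}{(\log H)^{1/2}},\\
c_{C_4}&=\frac{(\omega_++\omega_-)\mathfrak S}{16},&Y_{C_4}&=\frac{H}{(\log H)^3}.
\end{align*}

\begin{theorem}\label{thm:small}
For $G\in\{V_4,C_4\}$ we have $P_G(H)-P_G(H;Y_G)\sim c_GH^2(\log H)^{r(G)}$.
\end{theorem}

Beyond this range the two groups behave differently.

\begin{theorem}\label{thm:V4}
\begin{enumerate}[(a)]
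\item For $X,Y\ge1$ we have $P_{V_4}(X;Y)\ll X^2(\log 2X)^3+X^3Y^{-1}(\log 2X)^2$.
\item For $Y_{V_4}\le Y\le H\log H$ we have $P_{V_4}(H;Y)\sim 5c_{V_4}H^2(\log H)^3$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:C4}
For $X\ge16$ and $X^{99/100}\le Y\le X$,
\[
P_{C_4}(X;Y)\ll X^2(\log\log X)^4(\log(2X/Y))^3.
\]
\end{theorem}

Together these give $P_{V_4}(H)\sim6c_{V_4}H^2(\log H)^3$ and $P_{C_4}(H)\sim c_{C_4}H^2\log H$. Theorem \ref{thm:main} follows, because $N_G(H)=\sum_{n\ge1}P_G(H/n)\sim\zeta(2)P_G(H)$. The same summation proves the following:

\begin{corollary}
Among the polynomials counted by $N_G(H)$, the proportion whose splitting field has discriminant larger than $H^2$ tends to $5/6$ if $G=V_4$, and to $0$ if $G=C_4$.
\end{corollary}

\subsection{History of Previous Results}

Bhargava \cite{Bha} determined the order of magnitude of the number of polynomials of degree $n$ whose Galois group is not $S_n$. For individual small groups, the closest results to ours besides \cite{ACDHK} are the following.
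\begin{itemize}
\item Chow--Dietmann \cite{CD} study \emph{monic} quartics. They find the order of magnitude for $D_4$. For $V_4$ and $C_4$ they prove the upper bound $H^2\log H$, with lower bounds $H^{3/2}$ and $H$ respectively.
\item Xiao \cite{Xiao} bounds the number of monic abelian cubics. Bhattacharya--O'Desky \cite{BO} and O'Desky \cite{OD} count monic polynomials with cyclic Galois group by root height, using harmonic analysis on toric varieties.
\item Tsang--Xiao \cite{TX} count classes of binary quartic forms with Galois group contained in $D_4$, ordered by their invariants. They describe such forms by means of an associated binary quadratic form. The frames of Section \ref{sec:frames} are triples of these classical covariants.
\end{itemize}

The count of points of bounded height in a fixed field is due to Schanuel \cite{Sch}. Summing such counts over a family of fields is an idea of Schmidt \cite{Schm}, and Lemke Oliver--Thorne \cite{LOT} use field counts to bound the number of polynomials with small Galois group. The Poisson summation formula in Section \ref{sec:poisson} is the functional equation of an Eisenstein series, whose connection with heights is explained in \cite{FMT}.

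Counting one field at a time stops working near $\Delta_K=H$. The main observation of this paper is that a second way of counting begins to work at exactly this point. Moreover, the functional equation exchanges the two ranges, so upper bounds for large discriminants control the error term for small discriminants.

\subsection{Layout of the Paper}

Section \ref{sec:prelim} collects some standard counting results. The rest of the paper has two components:
\begin{enumerate}[(1)]
\item fields of small discriminant. Section \ref{sec:residue} averages Schanuel's constant, and Section \ref{sec:poisson} deduces Theorem \ref{thm:small} from Theorems \ref{thm:V4}(a) and \ref{thm:C4}.
\item fields of large discriminant. Sections \ref{sec:frames} and \ref{sec:V4} prove Theorem \ref{thm:V4}, and Section \ref{sec:C4} proves Theorem \ref{thm:C4}. These sections do not use the first component.
\end{enumerate}

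\section{Preliminaries}\label{sec:prelim}

We write $\tau$ and $\tau_4$ for the usual divisor functions, and $\psi(k)=k\prod_{p\mid k}(1+1/p)$. Implied constants may depend on the arbitrarily small number $\epsilon>0$.

\begin{lemma}\label{lem:lattice}
Let $\Lambda$ be a lattice in a Euclidean plane and $\mathcal R$ a bounded convex set.
\begin{enumerate}[(a)]
\item If $\mathcal R=-\mathcal R$, then $\mathcal R$ contains $O(1+\vol(\mathcal R)/\det\Lambda)$ primitive vectors of $\Lambda$.
\item Let $\Lambda'\subseteq\Lambda$ have cyclic quotient of order $k$. Suppose that the vectors of $\mathcal R$ have length at most $X$, and the nonzero vectors of $\Lambda'$ have length at least $\lambda$, where $\lambda\le X$. Then the number of primitive vectors of $\Lambda$ in $\Lambda'\cap\mathcal R$ is
\[
\frac{\vol(\mathcal R)}{\zeta(2)\psi(k)\det\Lambda}+O\Big(\tau(k)\frac X\lambda\log\frac{2X}\lambda\Big).
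\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), either there are at most two primitive vectors, or $\mathcal R$ contains two independent lattice vectors and therefore $O(\vol(\mathcal R)/\det\Lambda)$ lattice vectors in all.

For (b), choose a basis $e_1,e_2$ of $\Lambda$ such that $e_1,ke_2$ is a basis of $\Lambda'$. The vector $xe_1+yke_2$ is primitive when $(x,ky)=1$. We detect this by summing $\mu(m)\mu(n)$ over $m\mid(x,k)$ and $n\mid(x,y)$ with $(n,k)=1$. Only $n\le X/\lambda$ occur, and each pair $(m,n)$ gives $\vol(\mathcal R)/(mn^2k\det\Lambda)+O(X/n\lambda)$ nonzero vectors. Since $k\det\Lambda\gg\lambda^2$, completing the sum over $n$ costs $O(\tau(k)X/\lambda)$.
\end{proof}

We quote three further results.

\begin{lemma}[{Browning--Heath-Brown \cite[Theorem 6]{BHB}}]\label{lem:conic}
Let $M$ be a nonsingular symmetric $3\times3$ integer matrix, let $M_0$ be the greatest common divisor of its $2\times2$ minors, and let $R_1,R_2,R_3\ge1$. The number of primitive $z\in\Z^3$ with $z^tMz=0$ and $|z_i|\le R_i$ is
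\[
\ll\tau(|\det M|)\left(1+\frac{(R_1R_2R_3)^{1/3}M_0^{1/2}}{|\det M|^{1/3}}\right).
\]
\end{lemma}

\begin{lemma}[{Heath-Brown \cite[Corollary 2]{HB}}]\label{lem:sieve}
For any complex numbers $a_n$, with $m$ running over odd squarefree integers,
\[
\sum_{m\le M}\Big|\sum_{n\le T}a_n\Big(\frac nm\Big)\Big|^2\ll(MT)^\epsilon(M+T)\sum_{nn'=\square}|a_na_{n'}|.
\]
\end{lemma}

\begin{lemma}[\cite{HHRWH,HW}]\label{lem:cyclic}
Every cyclic quartic field has the form $\Q\big(\sqrt{A(d+B\sqrt d)}\big)$, where $A$ is odd and squarefree, $d=B^2+C^2$ is squarefree with $B,C>0$, and $(A,d)=1$. Its discriminant is $2^eA^2d^3$ with $0\le e\le 8$.
\end{lemma}

\section{Averaging Schanuel's Constant}\label{sec:residue}

In this section and the next, $K$ runs over the quartic fields with Galois group $G$. Let $\kappa_K$ be the residue of $\zeta_K$ at $1$. Let $\omega_K$ be $\omega_+$ if $K$ is real and $\omega_-$ otherwise.

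\begin{proposition}\label{prop:average}
As $Y\to\infty$,
\begin{equation}\label{eq:average}
\sum_{\Delta_K\le Y}\frac{\omega_K\kappa_K}{\zeta_K(2)\Delta_K}\sim4c_G(\log Y)^{r(G)}.
\end{equation}
Moreover, uniformly for $\sigma>1$ and $Y\ge2$,
\begin{equation}\label{eq:zetabound}
\sum_{\Delta_K\le Y}\frac{\zeta_K(\sigma)}{\zeta(\sigma)}\ll Y(\log Y)^2,\qquad
\sum_{\Delta_K\le Y}\frac{\zeta_K(\sigma)}{\zeta(\sigma)}\sum_{\substack{k\subset K\\ [k:\Q]=2}}\frac1{|\disc k|^{1/2}}\ll Y.
\end{equation}
\end{proposition}

We first replace $L$-values by short Euler products. Write $\chi_m=(\frac\cdot m)$.

\begin{lemma}\label{lem:short}
Let $\sigma,z\ge1$ and $j\in\{1,2\}$, and let $\vartheta_1,\dots,\vartheta_j$ be primitive characters of conductor at most $8M$. Put $L(m)=\prod_iL(\sigma,\vartheta_i\chi_m)$, and let $L_z(m)$ be the product of its Euler factors at $p\le z$. Then
\[
\sum_m|L(m)-L_z(m)|=O(Mz^{-1/3})+O_z(M^{9/10}),
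\]
where $1<m\le M$ is odd, squarefree, and prime to the conductors. In particular, $\sum_m|L(m)|\ll M$.
\end{lemma}

\begin{proof}
Truncating each Dirichlet series at $M^4$ gives
\[
L(m)-L_z(m)=\sum_{z<n\le M^8}\frac{a_n\chi_m(n)}{n}+O_z(1/M),
\]
where $|a_n|\le\tau(n)$ and $a_n$ does not depend on $m$. Let $S_T(m)$ be the part with $T<n\le2T$. If $T\le M^{1/3}$, we expand $\sum|S_T(m)|^2$ over all odd $m\le M$. The sum of $\chi_m(nn')$ is $O(T^2)$ unless $nn'$ is a square, so the result is $O(MT^{-1+\epsilon})$. If $T>M^{1/3}$, Lemma \ref{lem:sieve} gives $O(M^{2/3+\epsilon})$. We conclude by Cauchy--Schwarz. The last assertion is the case $z=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
Fix a quadratic field $k$ with discriminant $d$ and character $\chi$. A field $K\supset k$ has characters $1,\chi,\vartheta\chi_m,\chi\vartheta\chi_m$, where $m$ is squarefree and prime to $2d$, and $\vartheta$ is one of $O(\tau(|d|))$ characters unramified outside $2d$. We have $\Delta_K\asymp|d|m$ for $V_4$ and $\Delta_K\asymp d^{3/2}m$ for $C_4$. Use Lemma \ref{lem:short} when the range of $m$ is longer than $|d|$, and the trivial logarithmic bound for $L$-values otherwise. This gives
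\begin{equation}\label{eq:fixedk}
\sum_{K\supset k,\ \Delta_K\le Y}\frac{\zeta_K(\sigma)}{\zeta(\sigma)}\ll
\begin{cases}Y|d|^{-1+\epsilon}&G=V_4,\\ Yd^{-3/2+\epsilon}&G=C_4.\end{cases}
\end{equation}
This proves \eqref{eq:zetabound}, except for the first bound when $G=V_4$.

Below we write $x=1/p$. The Euler factor of $\kappa_K/\zeta_K(2)$ at $p$ is $(1-x)\prod_{\mathfrak p\mid p}(1+N\mathfrak p^{-1})$.

\emph{The group $V_4$.} A homomorphism $\widehat\Z^\times\to V_4$ is given by its restriction to $\Z_2^\times$ and three pairwise coprime odd squarefree integers $m_1,m_2,m_3$. Each field arises from six homomorphisms. The odd parts of its quadratic characters are the $\chi_{m_im_j}$, and the odd part of $\Delta_K$ is $m_1m_2m_3$.

When $m_1\ge m_2\ge m_3$, apply Lemma \ref{lem:short} in the variable $m_1$ to the two $L$-functions involving it, and then in $m_2$ to the third. This proves the first bound in \eqref{eq:zetabound}. It also shows that discarding the Euler factors at $p>z$ changes the sum in \eqref{eq:average} by $(O(z^{-1/3})+o_z(1))(\log Y)^3$.

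For fixed $z$, the parts of the $m_i$ prime to $\prod_{p\le z}p$ are jointly equidistributed in the reduced classes modulo $4\prod_{p\le z}p$. Thus, once inertia is fixed at the primes $p\le z$, their Frobenius elements and complex conjugation are independent and uniform in $V_4$. Letting $z\to\infty$, the sum is asymptotic to
\[
\frac16\cdot\frac{(\log Y)^3}{3!}\cdot\frac{\omega_++3\omega_-}4\prod_p(1-x)^4\mu_p .
\]
Here $\mu_p$ is the sum, over homomorphisms $\Z_p^\times\to V_4$, of the $p$-part of $\Delta_K^{-1}$ times the average over Frobenius of $\prod_{\mathfrak p\mid p}(1+N\mathfrak p^{-1})$. For odd $p$,
\[
\mu_p=\tfrac14\big((1+x)^4+3(1+x^2)^2\big)+3x(1+x+x^2)=(1+x)^4.
\]
For $p=2$, the factor $3x$ is replaced by the equal number $3x^2+6x^3$, and total ramification adds $6x^4(1+x)$. Thus $\mu_2=\frac{10}9(1+x)^4$. The Euler product is $\frac{10}9\zeta(2)^{-4}$, as required.

\emph{The group $C_4$.} By \eqref{eq:fixedk} and dominated convergence we may fix $k$. The character $\chi$ is a square exactly when $d$ occurs in $\mathfrak S$, and each $K$ arises from two square roots of $\chi$. The same argument in the single variable $m$ gives
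\[
\frac12\cdot\log Y\cdot\frac{\omega_++\omega_-}2\prod_p(1-x)^2\mu_p,
\]
where $\mu_p$ is now a sum over the square roots of $\chi$ on $\Z_p^\times$. It equals $\frac12((1+x)^4+(1+x^2)^2)+x(1+x)^2$ for split $p$, and $1+x^4+x(1+x^2)$ for inert $p$. For $p^e\,\|\,d$ with $e\ge1$ it equals $2p^{-3e/2}(1+x)$. These formulas include $p=2$, since then $x^2+2x^3=x$, and for even $d$ there are four square roots, each of conductor $16$. Summing over $d$ proves \eqref{eq:average}.
\end{proof}

\section{Poisson Summation for Fields of Small Discriminant}\label{sec:poisson}

\subsection{The Summation Formula}

Let $K_\R=K\otimes\R$, with its self-dual measure (twice Lebesgue measure at a complex place). For $v\in K_\R^2$ let $F_v=N_{K_\R/\R}(v_1x-v_2y)$. If $v\in K^2$ represents $\alpha\in\PP^1(K)$, then by Gauss's lemma, dividing $F_v$ by the norm of the ideal $(v_1,v_2)$ gives a primitive integral form $\pm F_\alpha$. Each pair $\pm F$ of primitive $G$-forms with splitting field $K$ arises from four generators $\alpha$ of $K$.

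Give $K_\R^\times$ the measure $dt/|Nt|$ and $\widehat{\mathcal O}_K^\times$ volume one. Dividing by $d\rho/\rho$, where $\rho$ is the absolute norm, gives measures on the norm one subgroups $K_\R^1$ and $\A_K^1$. The class number formula says that $\vol(\A_K^1/K^\times)=\kappa_K\Delta_K$. For a rapidly decreasing continuous function $\Phi$ on $K_\R^2$, define
\[
\Theta_{K,\Phi}(H)=\int_{\A_K^1/K^\times}\sum_{\substack{0\ne v\in K^2\\ t_fv\text{ integral}}}\Phi(H^{-1/4}t_\infty v)\,dt.
\]
Unfold the integral, and let $\mathfrak c$ be the integral ideal generated by the coordinates of $t_fv$. This gives
\begin{equation}\label{eq:unfold}
\Theta_{K,\Phi}(H)=\sum_{\alpha\in\PP^1(K)}\sum_{\mathfrak c}\Psi_\Phi\Big(\alpha,\frac{N\mathfrak c\,\|F_\alpha\|}{H}\Big),\qquad
\Psi_\Phi(\alpha,\rho)=\int_{K_\R^1}\Phi(tv)\,dt,
\end{equation}
where $v\in K_\R^2$ represents $\alpha$ and has $\|F_v\|=\rho$. Since $\|F_v\|\asymp\prod_\iota|\iota v|$, with $\iota$ running over the four embeddings, we have $\Psi_\Phi(\alpha,\rho)\ll_{\Phi,M}\min(\rho^{-1/2},\rho^{-M})$ for every $M\ge1$.

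\begin{proposition}\label{prop:poisson}
If $\Phi$ is a Schwartz function with $\Phi(0)=0$, then
\[
\Theta_{K,\Phi}(H)=\frac{\kappa_KH^2}{\Delta_K}\int\Phi+\frac{H^2}{\Delta_K^2}\,\Theta_{K,\widehat\Phi}\Big(\frac{\Delta_K^2}H\Big).
\]
\end{proposition}

\begin{proof}
Apply adelic Poisson summation \cite{Tate} to the sum over $v$. The transform of the indicator of $\widehat{\mathcal O}_K^2$ is $\Delta_K^{-2}$ times the indicator of $\partial^{-1}\widehat{\mathcal O}_K^2$, where the finite idele $\partial$ generates the different. The zero frequency gives the first term. In the remaining sum, $v$ is multiplied by the idele $H^{1/4}\partial t^{-1}$ of norm $H/\Delta_K^2$, which gives the second term.
\end{proof}

\subsection{Bounding the Dual Sum}

Let $T_K(X)$ be the number of pairs $(\alpha,\mathfrak c)$ with $N\mathfrak c\,\|F_\alpha\|\le X$. Let $T_K^0(X)$ count those for which $\alpha$ is defined over a proper subfield.

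\begin{lemma}\label{lem:T}
For $X,Y\ge1$,
\begin{align*}
\sum_{\Delta_K\le2Y}T_K^0(X)&\ll XY(\log2XY)^3,\\
\sum_{Y<\Delta_K\le2Y}T_K(X)&\ll XY(1+X/Y)^{501}(\log2XY)^3.
\end{align*}
\end{lemma}

\begin{proof}
Put $\sigma=1+1/\log(2XY)$. For each $\alpha$ there are $O(X\zeta_K(\sigma)/\|F_\alpha\|)$ ideals $\mathfrak c$. The sum of $1/\|F_\alpha\|$ over $\PP^1(\Q)$ converges.

Now let $\alpha$ generate a quadratic field $k$, with minimal polynomial of height $\asymp B$, so that $\|F_\alpha\|\asymp B^2$. After applying one of three fixed elements of ${\rm SL}_2(\Z)$, the conjugates of $\alpha$ are bounded and its denominator ideal $\mathfrak q$ has norm $\asymp B$. There are $O(B\log2B)$ such ideals. The lattice $\mathfrak q^{-1}$ contains the independent bounded vectors $1$ and $\alpha$, so it has $O(B|\disc k|^{-1/2})$ bounded vectors. Hence the sum of $1/\|F_\alpha\|$ over the relevant generators of $k$ is $O(|\disc k|^{-1/2}(\log2X)^2)$. The first bound now follows from \eqref{eq:zetabound}.

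Theorems \ref{thm:V4}(a) and \ref{thm:C4}, with the trivial bound $P_G(X)\ll X^5$ when $Y<X^{99/100}$, give
\[
P_G(X;Y)\ll X^2(1+X/Y)^{500}(\log2X)^3
\]
for all $X,Y\ge1$. Generators contribute at most $2\sum_n\tau_4(n)P_G(X/n;Y)$ to the second sum, and the second bound follows.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:small}}

Write $r=r(G)$. All sums over $K$ in this proof are restricted to $\Delta_K\le Y_G$, and test functions depend only on the signature of $K$.

Let $\Phi$ be smooth with compact support not containing $0$, and let $H'\asymp H$. By \eqref{eq:unfold},
\[
\Theta_{K,\widehat\Phi}(X)\ll\sum_{j\in\Z}\min(2^{-j/2},2^{-600j})\,T_K(2^jX).
\]
Lemma \ref{lem:T} therefore bounds the dual terms of Proposition \ref{prop:poisson} with $Y<\Delta_K\le2Y$ by
\[
\ll\frac{H^2}{Y^2}\cdot\frac{Y^2}H\cdot Y(\log H)^3=HY(\log H)^3.
\]
We chose $Y_G$ so that $HY_G(\log H)^3=o(H^2(\log H)^r)$. Thus
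\begin{equation}\label{eq:L1}
\sum_K\Big|\Theta_{K,\Phi}(H')-\frac{\kappa_KH'^2}{\Delta_K}\int\Phi\Big|=o(H^2(\log H)^r).
\end{equation}
By \eqref{eq:average} and approximation from above and below, this remains true if $\Phi$ is only continuous.

Let $W\ge0$ be continuous with compact support in $(0,\infty)$. Take $\Phi(v)$ to be $W(\|F_v\|)$ times a bump function of the numbers $\log(|\iota v|/|\iota'v|)$, normalized so that $\Psi_\Phi(\alpha,\rho)=W(\rho)$. The substitution $v=(t,t\alpha)$ gives
\[
\int\Phi=\omega_K\int_0^\infty W(\rho)\rho\,d\rho.
\]
Take $W\ge1$ on $[1/2,1]$, add the bounds for $P_G(H;Y_G)$, and sum dyadically. This shows that
\begin{equation}\label{eq:apriori}
P_G(X)\ll X^2(\log2X)^r.
\end{equation}

It remains to remove the ideals $\mathfrak c\ne1$. Fix $z$. The terms of \eqref{eq:unfold} with $\mathfrak c$ prime to all $p\le z$ sum to $\sum_{\mathfrak e}\mu(\mathfrak e)\Theta_{K,\Phi}(H/N\mathfrak e)$, where $\mathfrak e$ divides $\prod_{p\le z}p$. By \eqref{eq:L1} and \eqref{eq:average}, their total over $K$ is
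\[
\Big(4c_G\int_0^\infty W(\rho)\rho\,d\rho+O(1/z)+o(1)\Big)H^2(\log H)^r.
\]
Points of proper subfields are negligible by Lemma \ref{lem:T}. Generators with $\mathfrak c\neq1$ have $N\mathfrak c>z$, so by \eqref{eq:apriori} they contribute $O(H^2(\log H)^r\sum_{n>z}\tau_4(n)n^{-2})$.

Let $z\to\infty$, and then let $W$ approximate the indicator of $(0,1]$, using \eqref{eq:apriori} for small heights. We find $(2c_G+o(1))H^2(\log H)^r$ generators, and half as many forms. \qed

\section{Counting Orthogonal Frames}\label{sec:frames}

\subsection{The Lattice of a Frame}

Identify $J=ax^2+bxy+cy^2$ with $(a,b,c)$, write $|J|$ for its Euclidean length, and put
\[
\langle J,J'\rangle=bb'-2ac'-2ca',
\]
so that $\langle J,J\rangle=\disc J$. Let $\varepsilon(J)$ be $1$ if $b$ is odd and $2$ if $b$ is even. For primitive $J$, the linear form $\langle J,\cdot\rangle/\varepsilon(J)$ is primitive. We write $\Gamma(J)\subset\Z^3$ for its kernel and $n(J)=\disc J/\varepsilon(J)$. If $k\mid n(J)$, then
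\[
\Gamma_k(J)=\Gamma(J)\cap(\Z J+k\Z^3)
\]
is a sublattice of $\Gamma(J)$ with cyclic quotient of order $k$. For primitive $J'\in\Gamma(J)$, an integer $k$ divides the cross product $J\times J'$ if and only if $k\mid n(J)$ and $J'\in\Gamma_k(J)$.

\begin{definition}
A \textbf{frame} $w$ is a triple of independent, pairwise orthogonal, primitive forms $J_1,J_2,J_3$, up to signs and order. We label them so that $|J_1|\le|J_2|\le|J_3|$, and set $h(w)=|J_1||J_2||J_3|$. Let $g_{ij}$ be the content of $J_i\times J_j$, and let $\Lambda_w$ be the lattice of integral quartic forms in the rational span of the $J_i^2$.
\end{definition}

\begin{lemma}\label{lem:frame}
The following hold for any numbering of the members of a frame.
\begin{enumerate}[(a)]
\item We have $|J_1\times J_2|\asymp g_{12}|J_3|$, $g_{12}g_{13}\mid\disc J_1$, and $\det(J_1,J_2,J_3)\mid4g_{12}g_{13}g_{23}$. A common divisor of two of the $g_{ij}$ divides the third.
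\item The lattice $\Lambda_w$ has rank two and determinant $\asymp h(w)$. The sublattice $\Z J_1^2+\Z J_2^2$ has index $g_{12}\gcd(2,g_{12})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vector $(J_1\times J_2)/g_{12}$ is the coefficient vector of $\pm\langle J_3,\cdot\rangle/\varepsilon_3$, where $\varepsilon_i=\varepsilon(J_i)$. This gives the first assertion, and shows that $D=|\det(J_1,J_2,J_3)|$ equals $g_{12}|\disc J_3|/\varepsilon_3$. The Gram determinant gives $4D^2=\prod|\disc J_i|$. Solving, we find
\[
D=\frac{4g_{12}g_{13}g_{23}}{\varepsilon_1\varepsilon_2\varepsilon_3},\qquad|\disc J_1|=\frac{4g_{12}g_{13}}{\varepsilon_2\varepsilon_3}.
\]
The last assertion says that proportionality modulo an integer is transitive.

(b) Evaluation at $(x,y)$ is pairing with an isotropic vector. Expanding this vector in the frame gives
\begin{equation}\label{eq:relation}
\sum_iJ_i^2/\disc J_i=0,
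\end{equation}
so the rank is two. If $p\nmid g_{12}$, then $J_1^2$ and $J_2^2$ are independent modulo $p$. If $p^e\,\|\,g_{12}$ with $e\ge1$, write $J_2=uJ_1+p^eE$ with $p\nmid u$ and $E$ independent of $J_1$ modulo $p$. Then
\[
J_2^2-u^2J_1^2=p^eE(2uJ_1+p^eE).
\]
Dividing by $p^e$, or by $2^{e+1}$ if $p=2$, leaves a form independent of $J_1^2$ modulo $p$. When $p^e=2$, this uses that $T^2+T+1$ has no root in $\mathbb F_2(x)$. This proves the formula for the index.

Finally, squaring is a smooth embedding $\PP^2(\R)\to\PP^4(\R)$. Hence $|J_1^2\wedge J_2^2|\asymp|J_1||J_2||J_1\times J_2|\asymp g_{12}h(w)$.
\end{proof}

Orient $\Lambda_w$, and let $[\cdot,\cdot]$ be its determinant pairing. Put $t_1=[J_2^2,J_3^2]$, and define $t_2,t_3$ cyclically. For $F\in\Lambda_w$ put $\ell_i=[J_i^2,F]$. Then
\begin{equation}\label{eq:tl}
\sum t_iJ_i^2=0,\qquad\sum t_i\ell_i=0,\qquad|t_i|\ll\frac{h(w)}{|J_i|^2},\qquad|\ell_i|\ll\frac{\|F\|\,|J_i|^2}{h(w)}.
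\end{equation}

\begin{lemma}\label{lem:V4forms}
A form $F\in\Lambda_w$ is a $V_4$-form if and only if none of $\ell_1\ell_2,\ell_1\ell_3,\ell_2\ell_3$ is a square (possibly zero). In that case their square roots generate the three quadratic subfields of $K$, and $\Delta_Kh(w)\ll\|F\|^3$. Every $V_4$-form lies in $\Lambda_w$ for exactly one $w$.
\end{lemma}

\begin{proof}
If $\ell_i=0$, then $F$ is a multiple of $J_i^2$. Otherwise $t_1F=Q_+Q_-$, where $Q_\pm=\sqrt{\ell_2}J_3\pm\sqrt{\ell_3}J_2$. By \eqref{eq:relation} and \eqref{eq:tl}, $\disc Q_\pm$ is a nonzero multiple of $\ell_1$. A common root of $Q_\pm$ would be a root of all three $J_i$, which is impossible. So $F$ is separable.

Moreover, $J_1$ spans the orthogonal complement of $Q_\pm$. The three $J_i$ therefore correspond to the three factorizations of $F$ into quadratics, and $F$ determines $w$. The Galois group preserves each factorization, so it lies in $V_4$, and it permutes the lines $\C Q_\pm$ through $\Q(\sqrt{\ell_2\ell_3})$. This proves the criterion and identifies the subfields. Hence $\Delta_K\ll|\ell_1\ell_2\ell_3|\ll\|F\|^3/h(w)$.

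Over $\C$, a separable quartic is equivalent to $x^4+cx^2y^2+y^4$, which belongs to the complex frame $xy,x^2+y^2,x^2-y^2$. For a $V_4$-form each factorization is Galois stable, so the three lines of its complex frame are rational.
\end{proof}

\subsection{An Upper Bound}

\begin{lemma}\label{lem:upper}
Let $0<\xi\le1$. The number of frames with $X_i\le|J_i|<2X_i$ and $|J_1\times J_2|\le\xi|J_1||J_2|$ is $O(\xi X_1X_2X_3)$. There are none unless $X_3\ll X_1X_2$. For given $J_1$ and $g_{12}$ there are $O(X_2X_3/X_1^2)$.
\end{lemma}

\begin{proof}
Put $g=g_{12}$ and $Z=X_1X_2/X_3\ll X_1$. The sine of the angle between $J_1$ and $J_2$ is $\asymp g/Z$, so $g\ll\xi Z$. Orthogonality gives $\disc J_1\ll X_1^2g/Z$. Thus $J_1$ is within $O(X_1g/Z)$ of the isotropic cone, in a region covered by $O(X_1^3/g^2Z)$ cubes of side $g$. Each cube has $O(g^2)$ primitive vectors with $g\mid\disc J_1$. So there are $O(X_1^3/Z)$ choices of $J_1$ for each $g$.

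The vector $J_2$ is primitive in $\Gamma_g(J_1)$, which has determinant $\asymp gX_1$. The conditions $|J_2|\le2X_2$ and $|J_1\times J_2|\ll gX_3$ define a symmetric convex set of area $O(gX_2X_3/X_1)$. Lemma \ref{lem:lattice}(a) gives $O(X_2X_3/X_1^2)$ choices, and we sum over $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V4}(a)]
By Lemma \ref{lem:upper} there are $O(B(\log2B)^2)$ frames with $h(w)\le B$. By Lemma \ref{lem:V4forms} we need only those with $h(w)\ll X^3/Y$. Each contains $O(1+X^2/h(w))$ primitive forms of height at most $X$.
\end{proof}

\subsection{Equidistribution of Frames}

Let $\mathcal A(J_1,J_2)$ be the area of the set of $(u_1,u_2)\in\R^2$ with $\|u_1J_1^2+u_2J_2^2\|\le1$, and set
\[
v(w)=g_{12}\gcd(2,g_{12})\,\mathcal A(J_1,J_2)\asymp1/h(w).
\]
This is the area of the unit ball of $\Lambda_w\otimes\R$ divided by $\det\Lambda_w$.

Let $\mathcal F\subset\PP^2(\R)^2$ be the compact manifold of orthogonal pairs. Writing $\delta$ for the Dirac distribution, the measure $\mathcal A\,\delta(\langle J_1,J_2\rangle)\,dJ_1dJ_2$ is invariant under scaling either variable. In the coordinates $J_i=a_i(1,b_i,c_i)$ it equals $d\nu\,da_1da_2/|a_1a_2|$, where $d\nu=\frac12\mathcal A\,db_1db_2dc_1$ is a measure on $\mathcal F$.

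\begin{lemma}\label{lem:nu}
We have $\nu(\mathcal F)=(\omega_++3\omega_-)/8$.
\end{lemma}

\begin{proof}
For monic $J_1,J_2$ we have $\mathcal A=\int_\R\|f\|^{-2}d\lambda$, where $f=\lambda J_1^2+(1-\lambda)J_2^2$. Write the roots of $f$ as $m+e_1y_1+e_2y_2+e_1e_2y_3$ with $e_i=\pm1$. Put $s_1=y_2y_3/y_1$, and define $s_2,s_3$ cyclically. Computing the orthogonal complement of the two quadratic factors indexed by $e_1$ gives
\[
J_1=(x-m)^2+2s_1(x-m)+s_1s_2+s_1s_3-s_2s_3,
\]
and likewise for $J_2$. The sum of the roots gives $\lambda=s_2/(s_2-s_1)$. The map $(m,s)\mapsto(b_1,b_2,c_1,\lambda)$ is birational with Jacobian $\pm4$. Thus
\[
\nu(\mathcal F)=2\int_{\R^4}\|f\|^{-2}\,dm\,ds.
\]
The map $y\mapsto s$ is four to one with Jacobian $\pm4$, and the self-dual measure on the roots is $16\,dm\,dy$. So the region where the $s_i$ have equal signs contributes $\omega_+/16$ to the last integral. In each of the three regions where one sign differs from the other two, two of the $y_i$ are imaginary and the contribution is $\omega_-/16$.
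\end{proof}

Put $x(w)=(x_1,x_2,x_3)$, where $x_i=\log|J_i|/\log H$.

\begin{proposition}\label{prop:frames}
Let $\Omega$ be a bounded polytope in the cone $0\le x_1\le x_2\le x_3\le x_1+x_2$, and let $\chi$ be continuous on $\mathcal F$. Then
\[
\lim_{H\to\infty}\frac1{(\log H)^3}\sum_{x(w)\in\Omega}\chi(J_1,J_2)v(w)=\frac{20}{9\zeta(2)^3}\vol(\Omega)\int\chi\,d\nu.
\]
\end{proposition}

We will use more than once that $O(X^{1+\epsilon})$ forms with $|J|\le X$ have any given discriminant. This follows by fixing $b$ and applying the divisor bound to $ac$.

\begin{proof}
By Lemma \ref{lem:upper}, each dyadic box contributes $O(1)$ to $\sum v(w)$, and angles at most $\xi$ contribute $O(\xi)$. We may therefore assume that $\chi$ vanishes near the diagonal $[J_1]=[J_2]$, and that $x_2-x_1\ge 2\eta$ and $x_3-x_2\ge2\eta$ on $\Omega$ for a fixed $\eta>0$.

Write $g\gcd(2,g)=\sum_{k\mid g}\varphi^*(k)$. Then $\varphi^*$ is multiplicative and agrees with Euler's function on odd integers, while $\varphi^*(2)=3$ and $\varphi^*(2^j)=2^j$ for $j\ge2$. For $g=g_{12}$, the terms with $k\le gH^{-\epsilon}$ make up a proportion $O(H^{-\epsilon/2})$ of $v(w)$, and are negligible. In the other terms $x_3=x_1+x_2-\log k/\log H+O(\epsilon)$. It suffices to evaluate
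\[
\frac14\sum_k\varphi^*(k)\sum_{k\mid n(J_1)}\ \sum_{J_2\in\Gamma_k(J_1)}(\chi\mathcal A)(J_1,J_2)
\]
over primitive nonisotropic $J_1,J_2$ with $(x_1,x_2,x_1+x_2-\log k/\log H)\in\Omega$. We work in dyadic ranges $|J_i|\asymp X_i$ and $k\asymp Z$, where $X_1\ll X_2$ and $Z\ll X_1H^{-\eta}$. By Lemma \ref{lem:lattice}(a), each pair $(J_1,k)$ contributes $O(X_1^{-3})$. So we may ignore any set of $o(X_1^3)$ pairs.

\emph{The sum over $J_2$.} Ignore the $O(X_1^{2+\epsilon})$ pairs for which $\disc J_1$ is a square. Then $\Gamma(J_1)$ has no isotropic vectors. Put $\lambda=ZH^{\eta/4}$, and suppose that $\Gamma_k(J_1)$ contains $eJ'$ with $J'$ primitive, $e\ge1$, and $e|J'|\le\lambda$. The content $g'$ of $J_1\times J'$ divides $\disc J'$ and satisfies $g'\ge k/e\gg|J'|H^{-\eta/4}$. Since $J_1\in\Gamma_{g'}(J')$, the number of such pairs $(J_1,k)$ is
\[
\ll H^\epsilon\sum_{0<|J'|\le\lambda}\Big(1+\frac{X_1^2H^{\eta/4}}{|J'|^2}\Big)\ll X_1^3H^{-\eta/2+\epsilon}.
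\]
We ignore these too.

For the remaining pairs, the error in Lemma \ref{lem:lattice}(b) is smaller than $X_2^2/X_1Z$ by a power of $H$. Approximating the continuous homogeneous weight by step functions, we may replace the sum over $J_2$ by
\[
\frac{\varepsilon(J_1)}{\zeta(2)\psi(k)}\int\chi\mathcal A\,\delta(\langle J_1,J_2\rangle)\,dJ_2.
\]

\emph{The sum over $J_1$.} The weight $\varepsilon(J_1)$, the condition $k\mid n(J_1)$, and primitivity at the primes dividing $2k$ are periodic modulo $2k$. Detect primitivity at the other primes by M\"obius inversion over $e\mid J_1$. The terms $e>H^{\eta/2}$ involve $o(X_1^3)$ pairs $(J_1,k)$ by the divisor bound, and for smaller $e$ the period $2ke$ is $o(X_1)$.

So the sum over $J_1$ becomes an integral, multiplied by the mean value $\prod_p\beta_p({\rm ord}_pk)$ of the arithmetic weight. For odd $p$ and $j\ge1$, the smoothness of the conic $\disc J=0$ gives
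\[
\beta_p(0)=1-p^{-3},\qquad\beta_p(j)=p^{-j}(1-p^{-2}).
\]
At $2$, the forms with $b$ odd have measure $1/2$ and odd $n(J)$. The primitive forms with $b$ even have measure $3/8$, and $n(J)/2$ is uniformly distributed on them. Thus $\beta_2(0)=5/4$ and $\beta_2(j)=3\cdot2^{-j-1}$.

\emph{The sum over $k$.} The summand is now a constant times a multiplicative function with value $1/p+O(1/p^2)$ at $p$. Its sum over $k\le Z$ is asymptotic to $\log Z$ times
\[
\prod_p\Big(1-\frac1p\Big)\Big(1-\frac1{p^2}\Big)\sum_{j\ge0}\frac{\varphi^*(p^j)\beta_p(j)}{\psi(p^j)}
=\frac{15}{16}\prod_{p>2}\Big(1-\frac1{p^2}\Big)^3=\frac{20}{9\zeta(2)^3}.
\]
The four signs of $(a_1,a_2)$ cancel the factor $1/4$. The three logarithmic variables give $\vol(\Omega)(\log H)^3$.
\end{proof}

\section{Biquadratic Fields of Large Discriminant}\label{sec:V4}

We now sum the number of primitive forms over the lattices $\Lambda_w$. We must show that few of these lattices have an unusually short vector, and that few of their forms have a splitting field of small discriminant.

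\begin{proof}[Proof of Theorem \ref{thm:V4}(b)]
The frame of a form counted by $P_{V_4}(H;Y)$ has $h(w)\ll H^2(\log H)^{1/2}$. There are $O(H^2(\log H)^{5/2})$ such frames, so an error $O(1)$ for each is harmless. Since $\ell_1\ne0$, we also have $|J_2||J_3|\ll H|J_1|$. Thus $x(w)$ is within $o(1)$ of
\[
\Omega=\{0\le x_1\le x_2\le x_3\le x_1+x_2,\ \ x_2+x_3-x_1\le1,\ \ x_1+x_2+x_3\le2\}.
\]
The coordinates $x_j+x_k-x_i$ have Jacobian $\pm4$. They identify $\Omega$ with the ordered points of the unit cube whose sum is at most $2$. Hence $\vol(\Omega)=\frac14\cdot\frac16\cdot\frac56=\frac5{144}$.

Fix small $\eta,\xi>0$, allow implied constants to depend on them, and put $\gamma=\eta/200$. Call $w$ \textbf{typical} if $x(w)\in\Omega$ and
\begin{enumerate}[(i)]
\item $h(w)\le H^{2-\eta}$ and $|J_2||J_3|\le H^{1-\eta}|J_1|$,
\item $|\disc J_i|\ge\xi|J_i|^2$ for each $i$, and
\item $\disc J_1$ has no square factor larger than $H^{2\gamma}$.
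\end{enumerate}
By Lemma \ref{lem:upper} and Proposition \ref{prop:frames}, the relevant frames outside $\Omega$, or failing (i) or (ii), contribute an arbitrarily small multiple of $(\log H)^3$ to $\sum v(w)$ once $\eta$ and $\xi$ are small. In a dyadic box, $O(X_1^{3+\epsilon}H^{-\gamma})$ forms $J_1$ fail (iii). Their frames are negligible by the last part of Lemma \ref{lem:upper}. By Lemma \ref{lem:lattice}(a), we may restrict to typical frames.

\emph{At most $O(H^{4\gamma})$ typical frames have a given triple $(t_1,t_2,t_3)$.} Condition (ii) confines the frame to a compact set of independent triples of lines. So $|t_i|\asymp h(w)/|J_i|^2$, and $|J_i|^2\asymp|t_jt_k|$. By (iii) and Lemma \ref{lem:frame}, the products $t_it_j$ have greatest common divisor $O(H^{2\gamma})$.

The frame is determined by the values of $(J_1,J_2,J_3)$ at $(1,0)$, $(0,1)$, and $(1,1)$. Each value is a nonzero solution of $\sum t_iz_i^2=0$ with $z_i\ll|t_jt_k|^{1/2}$. Its content divides $\det(J_1,J_2,J_3)$, and hence $4t_1t_2t_3$. Lemma \ref{lem:conic} leaves $O(H^{\gamma+\epsilon})$ choices for each value, which proves the claim.

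\emph{Short vectors.} Consider typical frames with $h(w)\asymp B$, and put $\lambda=BH^{-1+\eta/4}$. By (i), the primitive vectors $J_i^2$ are longer than $\lambda$. A nonzero vector of $\Lambda_w$ of length at most $\lambda$ therefore gives nonzero integers $t_i\ell_i\ll\lambda$ with sum zero. The number of typical frames having such a vector is
\[
\ll\lambda^2H^{5\gamma}\ll BH^{-\eta/2+5\gamma},
\]
which is negligible. For every other typical frame, Lemma \ref{lem:lattice}(b) gives $(1+o(1))H^2v(w)/\zeta(2)$ primitive forms of height at most $H$.

\emph{The splitting fields.} At most six of these forms have some $\ell_i=0$. For the others, the integers $E_i=t_i\ell_i\ll H$ are nonzero with sum zero. Put $\theta=\eta/10$. Call $(E_1,E_2,E_3)$ exceptional if some $|E_i|\le H^{1-\theta}$, or some $E_i$ has a square factor larger than $H^\theta$, or $\gcd(E_1,E_2)>H^\theta$. There are $O(H^{2-\theta/2})$ exceptional triples, and they account for $O(H^{2-\theta/2+5\gamma})=o(H^2)$ forms.

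For any other triple, $|\ell_i|\gg H^{\eta-\theta}$, and the squarefree part of $|\ell_i\ell_j|$ is at least $|\ell_i\ell_j|H^{-4\theta}>1$. By Lemma \ref{lem:V4forms} we have a $V_4$-form, and
\[
\Delta_K\ge|\ell_1\ell_2\ell_3|H^{-6\theta}\gg H^{3-9\theta}/h(w)\ge H^{1+\theta}.
\]
This exceeds $Y$ for large $H$.

Let $\eta,\xi\to0$. Proposition \ref{prop:frames} and Lemma \ref{lem:nu} give
\[
\frac{P_{V_4}(H;Y)}{H^2(\log H)^3}\longrightarrow\frac1{\zeta(2)}\cdot\frac{20}{9\zeta(2)^3}\cdot\frac5{144}\cdot\frac{\omega_++3\omega_-}8=5c_{V_4}.\qedhere
\]
\end{proof}

\begin{remark}
The ratio $5$ is a check on two independent calculations of constants. The numbers $\log|\ell_i|/\log H$ range over a unit cube, and the condition $\Delta_K\le H$ cuts off a simplex of volume $1/6$.
\end{remark}

\section{Cyclic Fields of Large Discriminant}\label{sec:C4}

This section proves Theorem \ref{thm:C4}. By dyadic summation, it is enough to count primitive $C_4$-forms with $\|F\|\asymp X$. One of $F(0,1),\dots,F(4,1)$ has size $\asymp X$. After one of five changes of variable, we may thus assume that $|F(1,0)|\asymp X$, so that the roots are bounded. Put $\gamma=1/100$ and $R=X^\gamma$.

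\subsection{Normalizing the Leading Coefficient}

Call a primitive $C_4$-form $ax^4+bx^3y+\cdots$ \textbf{normalized} if
\begin{enumerate}[(i)]
\item $|a|\asymp XR^4$, and neither $16$ nor $9$ divides $a$,
\item the part $a_0$ of $|a|$ prime to $6$ is prime to the discriminant, and
\item the roots are bounded, and differ from each other by $O(R^{-2})$.
\end{enumerate}

\begin{lemma}\label{lem:normal}
To each $F$ as above one can attach $\gg R^2(\log\log X)^{-4}$ normalized forms equivalent to it under ${\rm SL}_2(\Z)$, in such a way that each normalized form is obtained $O(1)$ times.
\end{lemma}

\begin{proof}
Consider coprime pairs with $R\le y\le2R$ and $C_0R\le x\le2C_0R$, where the constant $C_0$ is so large that $|x-\alpha y|\asymp R$ for every root $\alpha$.

The greatest common divisor of $F(0,1),\dots,F(4,1)$ divides $24$. So there is a class in $\PP^1(\Z/144\Z)$ on which neither $16$ nor $9$ divides $F(x,y)$. Within this class, remove the at most four zeros of $F$ modulo each prime $p\ge5$ dividing $\disc F$. Inclusion--exclusion and Lemma \ref{lem:lattice}(b) with $\lambda=1$ count the remaining pairs with error $O(RX^\epsilon)$. The main term is
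\[
\gg R^2\prod_{p\mid\disc F,\ p\ge5}\Big(1-\frac4{p+1}\Big)\gg R^2(\log\log X)^{-4}.
\]

For each pair choose $g=\left(\begin{smallmatrix}x&x'\\y&y'\end{smallmatrix}\right)\in{\rm SL}_2(\Z)$ with $0\le y'<y$. The form $F\circ g$ has leading coefficient $F(x,y)$ and roots
\[
-\frac{y'}y+\frac1{y(x-\alpha y)},
\]
so it is normalized. It determines $y'/y$ to within $O(R^{-2})$. This leaves $O(1)$ choices for $(y,y')$, and hence for $g$ and $F$.
\end{proof}

\subsection{Parametrizing the Normalized Forms}

Take a normalized form, and write its splitting field as in Lemma \ref{lem:cyclic}. In this section $d$ is the squarefree integer of that lemma. Put $\theta_0=\sqrt{A(d+B\sqrt d)}$ and $\theta_1=AC\sqrt d/\theta_0$. A generator $\sigma$ of the Galois group sends $\theta_0\mapsto\theta_1\mapsto-\theta_0$. The lattice spanned by $1,\sqrt d,\theta_0,\theta_1$ has discriminant $2^8A^2d^3$, so it contains $16\mathcal O_K$.

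Label the roots $\alpha_j=\sigma^j\alpha_0$, and define the algebraic integers
\begin{align*}
U&=a(\alpha_0-\alpha_2),&W&=a(\alpha_0-\alpha_1+\alpha_2-\alpha_3),\\
V&=a(\alpha_1-\alpha_3),&E&=a(\alpha_0-\alpha_1)(\alpha_2-\alpha_3)\in\Q(\sqrt d).
\end{align*}
They satisfy $UV=a(E-\sigma E)$ and $W^2-U^2-V^2=2a(E+\sigma E)$. There are integers $k,r,s$ with $16W=k\sqrt d$ and $16U=r\theta_0+s\theta_1$. Writing $q(r,s)=Cr^2-2Brs-Cs^2$, we have
\[
256\,UV=A\sqrt d\,q(r,s),\qquad256(U^2+V^2)=2Ad(r^2+s^2).
\]
The integer $a_0$ is prime to $6Ad$, since odd primes dividing $Ad$ ramify in $K$. Hence there are integers $t\ne0$ and $\phi$ with
\begin{equation}\label{eq:system}
q(r,s)=a_0t,\qquad k^2-2A(r^2+s^2)=a_0\phi .
\end{equation}
Since $U,V,W\ll XR^2$, we have
\begin{equation}\label{eq:sizes}
k\ll\frac{XR^2}{\sqrt d},\qquad r^2+s^2\ll\frac{X^2R^4}{d|A|},\qquad At\ll\frac X{\sqrt d},\qquad\phi\ll\frac Xd.
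\end{equation}

If $p\mid a_0$, then $p\nmid b$ and exactly one root $\alpha_j$ is not $p$-adically integral. Thus $a\alpha_j\equiv-b$, and $a\alpha_i\equiv0$ for $i\ne j$, modulo the $p$-part of $a$. It follows that
\[
U^2+V^2\equiv b^2,\qquad(U^2-V^2)W\equiv-b^3\pmod{a_0}.
\]
So $(a_0,r^2+s^2)=1$, and $b$ is determined modulo $a_0$. We also have $b\ll a_0$ and $4a\alpha_0=-b+W+2U$. Therefore each tuple $(A,B,C,a_0,k,r,s)$ comes from $O(1)$ normalized forms. For given $d$ there are $O(\tau(d))$ pairs $(B,C)$.

\subsection{The Proof of Theorem \ref{thm:C4}}

We distinguish three cases.

\emph{Case 1: $d\le X^\gamma$.} Put $\mathcal L=\log(2dX/Y)$. The condition $\Delta_K>Y$ and \eqref{eq:sizes} give $Yd^{-3/2}\ll|A|\ll Xd^{-1/2}$ and $t\ll dX/Y\le X^{2\gamma}$. Fix $B$, $C$, and one of the $O(\mathcal L)$ dyadic ranges $|A|\asymp A_0$.

The form $q$ has discriminant $4d$ with $d$ squarefree, so it has $O(|t|\tau(|t|))$ zeros modulo $t$. The range for $r$ and $s$ has length $\gg X^{1/2}$. Summing over $t$, the number of triples $(r,s,a_0)$ is
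\[
\ll\frac{X^2R^4}{dA_0}\mathcal L^2.
\]

Given such a triple, $A\equiv ck^2\pmod{a_0}$ for a fixed unit $c$, and $|k|\le K_0$ with $K_0\asymp XR^2/\sqrt d$. For $1\le h\le a_0/A_0$ put $m=a_0/(h,a_0)$, so that $m\ge A_0\gg X^{1-3\gamma}$. Completing the Gauss sum gives
\[
\sum_{|k|\le K_0}e^{2\pi ihck^2/a_0}\ll K_0m^{-1/2}+m^{1/2}\log m\ll X^{1/2+4\gamma}.
\]
By the Erd\H os--Tur\'an inequality, the number of pairs $(k,A)$ is
\[
\ll\frac{K_0A_0}{a_0}+X^{1/2+5\gamma}\ll\frac{A_0}{R^2\sqrt d}.
\]
So the number of normalized forms is
\[
\ll X^2R^2\sum_d\tau(d)d^{-3/2}\mathcal L^3\ll X^2R^2(\log(2X/Y))^3.
\]
Lemma \ref{lem:normal} gives the required bound.

\emph{Case 2: $d>X^\gamma$ and $\phi\ne0$.} Write $(t,\phi)=f(t',\phi')$ with $f\ge1$ and $(t',\phi')=1$. Put $u=2At'$ and $N=u^2-d\phi'^2\ne0$. Eliminating $a_0$ from \eqref{eq:system} gives the conic
\[
t'k^2-u(r^2+s^2)-\phi'q(r,s)=0.
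\]
Its determinant is $\pm t'N$. Its nonzero $2\times2$ minors are, up to sign, among $N$, $t'(u\pm C\phi')$, and $t'B\phi'$. Since $(B,C)=1$ and $(N,t')=(d,t')$, their greatest common divisor is at most $2(u,\phi')(u,d)$.

Let $e=\gcd(k,r,s)$. As $e$ is prime to $a_0$, we have $e^2\mid f$. By Lemma \ref{lem:conic}, the number of points with given $e$ is $O(X^\epsilon(1+\mathcal V/e))$, where
\[
\mathcal V=\frac{XR^2}{\sqrt d}\cdot\frac{(u,\phi')^{1/2}(u,d)^{1/2}}{|uN|^{1/3}}.
\]
Each point leaves $O(X^\epsilon)$ choices for $a_0$, which divides $q(r,s)\neq0$. The triple $(A,et',e\phi')$ satisfies the last two bounds in \eqref{eq:sizes}, so the term $1$ contributes $O(X^{2+\epsilon}d^{-3/2})$ for each $d$.

To sum $\mathcal V$, we use the following bounds, where $0<|u|\ll X/\sqrt d$ and $0<|\phi'|\ll X/d$:
\[
\sum_{u,\phi'}(u,\phi')(u,d)\ll X^{2+\epsilon}d^{-3/2},\qquad\sum_{u,\phi'}|uN|^{-2/3}\ll X^\epsilon.
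\]
The first follows from $\sum_{n\le T}(n,m)\le T\tau(m)$. For the second, consider the pairs with $|u|\asymp U_1$ and $|N|\asymp N_1$. There are $O(N_1X^\epsilon)$ of them, since each equation $u^2-d\phi'^2=N$ has $O(X^\epsilon)$ solutions in our range. Fixing $u$ instead gives the bound $O(U_1N_1^{1/2})$. Their number is therefore $O(X^\epsilon(U_1N_1)^{2/3})$.

By Cauchy--Schwarz, $\sum\mathcal V\ll X^{2+\epsilon}R^2d^{-5/4}$, and each $u$ comes from $O(X^\epsilon)$ pairs $(A,t')$. Summing over $d>X^\gamma$ and applying Lemma \ref{lem:normal}, we find that this case contributes $O(X^{2-\gamma/4+\epsilon})$.

\emph{Case 3: $\phi=0$.} Now $\sigma E=-E$, so $(\alpha_0,\alpha_1,\alpha_2,\alpha_3)$ and its cyclic shift have the same cross ratio. This property is invariant under ${\rm SL}_2(\Z)$, and we count the original forms $F$ directly.

The M\"obius transformation with $\alpha_j\mapsto\alpha_{j+1}$ is Galois invariant and has order four. Its fixed points are therefore conjugate over $\Q(i)$. Let $L$ be a primitive linear form over $\Z[i]$ vanishing at one of them. Then $F=\lambda L^4+\lambda'\overline L{}^4$ with $\lambda\lambda'\ne0$.

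The form $J=L\overline L$ is primitive, and there are $O(T^2)$ such forms with $|J|\le T$. The Hessian of $F$ is a nonzero integer multiple of $J^2$, so $|J|\ll X$.

The plane spanned by $L^4$ and $\overline L{}^4$ consists of the forms $\sum\binom4jc_jx^{4-j}y^j$ whose $c_j$ satisfy the three term recurrence defined by $J$. The $3\times5$ matrix of this recurrence has rank three for every $J\ne0$. So the Pl\"ucker coordinates of the plane are cubic forms in $J$ without a common zero, and its lattice of integral forms has determinant $\asymp|J|^3$. By Lemma \ref{lem:lattice}(a), this case contributes
\[
\ll\sum_{|J|\ll X}\Big(1+\frac{X^2}{|J|^3}\Big)\ll X^2.
\]
This completes the proof of Theorem \ref{thm:C4}, and hence of Theorem \ref{thm:main}. \qed

\end{document}
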